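# The next smallest quotients of braid groups and mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolay proved that the smallest non-cyclic quotient of the braid group $B_n$, $n\ge5$, has order $n!$. For $n\ge 50$ we describe all quotients of order less than $2^{n(n-3)/2}\,n!$. They factor through one explicit virtually abelian group, and the bound is exact. An elementary version holds for all $n\ge5$. For $n\ge50$ we also show that the smallest non-cyclic quotient not mapping onto $S_n$ is a projective symplectic group over $\mathbb F_3$. Finally, we determine the four smallest non-trivial quotients of the mapping class group in every genus $g\ge3$.

## 1. Introduction

### Known results

Let $P_n\le B_n$ be the pure braid group. Kolay [Ko1] proved Margalit's conjecture: for $n\ge5$, a non-cyclic quotient of $B_n$ has order at least $n!$, with equality only for $B_n/P_n=S_n$. Earlier bounds appear in [CKLP, CK, SV].

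Let $\mathrm{Mod}_g$ be the mapping class group of the closed orientable surface $\Sigma_g$. Kielak and Pierro [KP] proved that its smallest non-trivial quotient is $\mathrm{Sp}_{2g}(2)$ for $g\ge 3$. Kolay gave an elementary proof.

Later work found the smallest quotients of other groups: the commutator subgroup $B_n'$ [Ko2], surface braid groups [Ta], and spherical and affine Artin groups [GHP, HNRSV]. To my knowledge, no classification of the quotients of $B_n$ or $\mathrm{Mod}_g$ by order has gone past the smallest one for general $n$ or $g$.

### New results

A *quotient* is an epimorphism, and we identify quotients with the same kernel. We say that $q\colon B_n\to G$ *covers* $S_n$ if $\ker q\le P_n$. By Kolay's theorem, this holds exactly when $G$ maps onto $S_n$. Put
$$\tau=[\sigma_2^{2}\sigma_1\sigma_2^{-2},\,\sigma_3],\qquad \widetilde B_n=B_n/\langle\!\langle\tau\rangle\!\rangle .$$
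This is the quotient by commutators of transversal half-twists, studied by Teicher [Te].

The group $\widetilde B_n$ is very small. Let $W_n$ be the image of
$$B_n\to\mathbb Z^n\rtimes S_n,\qquad \sigma_i\mapsto (e_i,(i\ i{+}1)).$$
The image of $P_n$ is the lattice $D=\{x\in\mathbb Z^n:\sum x_i\text{ even}\}$. Then $\widetilde B_n$ is a central extension of $W_n$ by a group of order at most $2$. Modulo a central subgroup of order at most $2$, every non-cyclic quotient of $\widetilde B_n$ is $W_n/U$ for an $S_n$-invariant subgroup $U\le D$ (Lemmas 2.2 and 2.3).

**Theorem A.** *Let $n\ge5$, and let $q\colon B_n\to G$ be a quotient that does not factor through $\widetilde B_n$.*

1. *We have $|G|>2^{\binom n2-3}$.*
2. *If $q$ covers $S_n$, then $|G|\ge 2^{n(n-3)/2}\,n!$. Equality holds for exactly one such quotient, denoted $E_n$.*

In the next two statements, $g=\lfloor (n-1)/2\rfloor$.

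**Corollary B.** *Let $n\ge8$. The non-cyclic quotients of $B_n$ of order less than $2^{2g}n!$ are exactly the fibre products $S_n\times_{\mathbb Z/2}\mathbb Z/2m$ with $1\le m<2^{2g}$. There is a quotient of order $2^{2g}n!$ which is not such a fibre product.*

**Theorem C.** *Let $n\ge50$. A non-cyclic quotient of $B_n$ that does not cover $S_n$ has order at least $|\mathrm{PSp}_{2g}(3)|$. Equality holds only for the standard map $B_n\to\mathrm{Mod}_g\to\mathrm{PSp}_{2g}(3)$. In particular, this is the smallest non-abelian simple quotient of $B_n$.*

**Theorem D.** *Let $n\ge50$. Every quotient of $B_n$ of order at most $2^{n(n-3)/2}\,n!$ factors through $\widetilde B_n$, with the single exception of $E_n$.*

The constant $50$ is not optimized, but some restriction is needed. Theorem D fails for $n=6,8,10$, where $|\mathrm{PSp}_{2g}(3)|<|E_n|$.

**Theorem E.** *For every $g\ge3$, the group $\mathrm{Mod}_g$ has exactly four non-trivial quotients of order at most $|\mathrm{PSp}_{2g}(3)|$. They are $\mathrm{Sp}_{2g}(2)$, two quotients of $\mathrm{Sp}_{2g}(\mathbb Z/4)$ of orders $2^{2g}|\mathrm{Sp}_{2g}(2)|$ and $2^{2g+1}|\mathrm{Sp}_{2g}(2)|$, and $\mathrm{PSp}_{2g}(3)$.*

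Only Theorems C and D use the classification of finite simple groups. The counting arguments build on Kolay's orbit–stabilizer method. The new point is that if $\tau$ survives, then a half-twist has exponentially many conjugates in the quotient, rather than just $\binom n2$.

## 2. Preliminaries

Write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Throughout, $n\ge5$, $q\colon B_n\to G$ is onto, and $s_i=q(\sigma_i)$. We use the following standard facts.

* The ordered pairs $(\sigma_i,\sigma_j)$ with $|i-j|=1$ are all conjugate, as are those with $|i-j|\ge2$. Every permutation of $\sigma_1,\sigma_3,\sigma_5,\dots$ is induced by a conjugation.
* If $s_i$ and $s_{i+1}$ commute, then all the $s_j$ are equal and $G$ is cyclic.
* Put $\delta=\sigma_1\cdots\sigma_{n-1}$ and $\sigma_0={}^\delta\sigma_{n-1}$. Then ${}^\delta\sigma_i=\sigma_{i+1}$ with indices mod $n$.
* $B_n'$ is perfect [GL].
* $P_n$ is generated by the elements $A_{ij}={}^{\sigma_{j-1}\cdots\sigma_{i+1}}\sigma_i^2$. Their classes $a_{ij}=a_{ji}$ form a basis of $P_n/P_n'$, permuted by $S_n$.
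* The element $(\sigma_1\sigma_2)^3=\sigma_1\sigma_2^2\sigma_1\sigma_2^2$ is central in $B_3$. Together with $\sigma_1^2$ and $\sigma_2^2$ it generates $P_3$.

**Lemma 2.1.** *If $q(P_3)$ is abelian, so is $q(P_n)$.*

*Proof.* For $j\ge3$, the elements $A_{1j},A_{2j}$ are conjugates of $A_{13},A_{23}$ by an element commuting with $\sigma_1$. The remaining $A_{ij}$ commute with $\sigma_1$. So $s_1^2$ is central in $q(P_n)$, and hence so are its conjugates, which generate $q(P_n)$. ∎

The structure of $\widetilde B_n$ is described in [Te]. Here is a short proof of the part we need.

**Lemma 2.2.** *Suppose $q(\tau)=1$. Then $z=[s_1^2,s_2^2]$ is central in $G$, $z^2=1$, and $B_n\to G/\langle z\rangle$ factors through $W_n$.*

*Proof.* The group $L=\langle s_1,{}^{s_2^2}s_1\rangle$ commutes with $s_3$. Since $s_1\cdot{}^{s_2^2}s_1\cdot s_2^4$ is central in $\langle s_1,s_2\rangle$, the element $s_2^4$ normalizes $L$. Hence $s_2^2$ does too. Thus $L$ contains the commutator subgroup of $\langle s_1,s_2^2\rangle$, and in particular $q(P_3)'$.

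The centralizer of $q(P_3)'$ therefore contains $s_3,\dots,s_{n-1}$, and it is normalized by $s_1$ and $s_2$. So it is a normal subgroup containing $s_3$, and equals $G$. Thus $z$ is central. Conjugation by $s_1s_2s_1$ inverts $z$, so $z^2=1$.

By Lemma 2.1, $q(P_n)/\langle z\rangle$ is abelian. The class of $\tau$ in $P_n/P_n'$ is
$$a_{23}-a_{13}-a_{24}+a_{14}.\tag{1}$$
Modulo the $S_n$-translates of (1), the element $a_{ij}-a_{1i}-a_{1j}$ is independent of $\{i,j\}\subset\{2,\dots,n\}$. So the quotient by these translates is generated by the $n$ elements $a_{12},\dots,a_{1n},a_{23}$. It maps onto the rank $n$ lattice $D$ by $a_{ij}\mapsto e_i+e_j$, so this map is an isomorphism. Hence $B_n/\langle\!\langle\tau,P_n'\rangle\!\rangle=W_n$. ∎

**Lemma 2.3.** *If $G$ is non-cyclic and $q$ does not cover $S_n$, then $q(P_n)\supseteq G'\neq1$ and $q(\tau)\ne1$.*

*Proof.* The group $G/q(P_n)$ is a proper quotient of $S_n$, so it is abelian. Thus $q(P_n)$ contains the non-trivial perfect group $G'$. If $q(\tau)=1$, then $q(P_n)$ would be nilpotent by Lemma 2.2. ∎

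## 3. Exponentially many conjugates

**Lemma 3.1.** *Suppose $q(\tau)\ne1$, and let $2\le m\le n-2$. Consider the $2^m-1$ words*
$$u=s_i^{\epsilon_i}s_{i+1}^{\epsilon_{i+1}}\cdots s_m^{\epsilon_m},\qquad 2\le i\le m+1,\quad \epsilon_j=\pm1,$$
*where $i=m+1$ gives the empty word. The corresponding elements ${}^us_{m+1}$ are pairwise distinct.*

*Proof.* The braid relation gives ${}^{s_j^{\epsilon}}s_{j+1}={}^{s_{j+1}^{-\epsilon}}s_j$. By descending induction on $i$,
$${}^us_{m+1}={}^hs_i\quad\text{for some }h\in\langle s_{i+1},\dots,s_{m+1}\rangle .\tag{2}$$
As $G$ is non-cyclic, this element commutes with $s_1,\dots,s_{i-2}$ but not with $s_{i-1}$. So it determines $i$.

Suppose two different words with the same $i$ give the same element. Cancelling their common initial segment gives
$${}^{s_j^{-1}}w={}^{s_j}w'$$
with $2\le j\le m$ and $w,w'\in\langle s_{j+1},\dots,s_{m+1}\rangle$. By (2), $w={}^hs_{j+1}$ with $h\in\langle s_{j+2},\dots,s_{m+1}\rangle$.

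Now $s_{j-1}$ commutes with $w'={}^{s_j^{-2}}w$, so ${}^{s_j^2}s_{j-1}$ commutes with $w$. It also commutes with $h$, and hence with $s_{j+1}$. So $q$ kills the conjugate of $\tau$ by $\delta^{j-2}$, a contradiction. ∎

### Proof of Theorem A

Put $G_m=q(B_m)$ and $Q_m=q(P_m)$, using the first $m$ strands.

**Part 1.** The words of Lemma 3.1 lie in $\langle s_2,\dots,s_m\rangle$. They lie in distinct left cosets of $\langle s_2,\dots,s_{m-1}\rangle$, since this subgroup centralizes $s_{m+1}$. Conjugating by $q(\delta)^{-1}$ gives
$$[G_m:G_{m-1}]\ge2^m-1\qquad(2\le m\le n-2).$$
The words for $m=n-2$ also lie in distinct cosets of $G_{n-2}$ in $G_{n-1}$, since $G_{n-2}$ centralizes $s_{n-1}$. Therefore
$$|G|\ge(2^{n-2}-1)\prod_{m=2}^{n-2}(2^m-1)>2^{\binom n2-2}\Big(1-2^{-(n-2)}-\sum_{m=2}^{n-2}2^{-m}\Big)=2^{\binom n2-3}.$$

**Part 2.** The $2^{m-1}$ words with $i=2$ have the same underlying permutation. Multiplying them on the left by the inverse of one of them gives images of pure braids, still in distinct cosets. So
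$$[Q_m:Q_{m-1}]\ge2^{m-1}\quad(2\le m\le n-2),\qquad[Q_{n-1}:Q_{n-2}]\ge2^{n-3}.$$
The product of these bounds is $2^{n(n-3)/2}$. Since $q$ covers $S_n$, we have $|G|=n!\,|Q_n|$, and the inequality follows.

Suppose equality holds. Then $|Q_2|=2$ and $|Q_3|=8$, and $Q_3$ is generated by involutions. If $Q_3$ were non-abelian, it would be dihedral, and its automorphism group would be a $2$-group. Conjugation by $s_1s_2$ has order dividing $3$ on $Q_3$, so it would be trivial. This gives $s_1^2=s_2^2$ and $q(\tau)=1$, a contradiction. So $Q_3$ is abelian, and $Q_n$ is elementary abelian by Lemma 2.1.

Thus $\ker q$ is the preimage in $P_n$ of a submodule $U$ of $M=(P_n/P_n')\otimes\mathbb F_2$. This submodule does not contain $C=a_{13}+a_{14}+a_{23}+a_{24}$. Give $M$ the bilinear form for which the $a_{ij}$ are orthonormal. Let $J$ be the span of the translates of $C$, that is, of the $4$-cycles in the complete graph. The proof of Lemma 2.2 shows that $M/J=D/2D$, so $\dim J=n(n-3)/2$.

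As in James's submodule theorem, for $x\in M$ we have
$$(1+(12))(1+(34))\,x=\langle x,C\rangle\,C .$$
So $U$ is orthogonal to $C$, and hence $U\le J^\perp$. Comparing dimensions gives $U=J^\perp$.

Conversely, for $n\ge5$ there are two $4$-cycles sharing exactly one edge, so $C\notin J^\perp$. Thus $U=J^\perp$ defines a quotient $E_n$ of the stated order in which $\tau$ survives. ∎

### Proof of Corollary B

Let $G$ be non-cyclic of order less than $2^{2g}n!$. For $n\ge8$ we have $2^{n-1}n!<2^{\binom n2-3}$, so $q(\tau)=1$ by Theorem A. By Lemmas 2.2 and 2.3, $q$ covers $S_n$, and $q(P_n)/\langle z\rangle=D/U$ has order less than $2^{2g}$.

Let $A\le D$ be the lattice of vectors with sum zero. If its image in $D/U$ is non-zero, that image has a simple quotient, which is a quotient of $A/pA\subset\mathbb F_p^n$ for some prime $p$. Any non-constant vector of $A/pA$ generates it: apply $1-(ij)$ for suitable $i,j$. So the simple quotient has order $p^{n-1}$ if $p\nmid n$, and $p^{n-2}$ if $p\mid n$. In both cases this is at least $2^{2g}$, a contradiction.

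Hence $A\le U$, and $s_1^2\in s_2^2\langle z\rangle$. So $s_1^2$ commutes with $s_2$ and is central. It therefore generates $q(P_n)$. If its order is $m$, then $q$ has the same kernel as the map onto $S_n\times_{\mathbb Z/2}\mathbb Z/2m$ given by $\sigma_i\mapsto((i\ i{+}1),1)$.

For sharpness, take $W_n/U$, where $U$ is generated by $2\mathbb Z^n$ together with $(1,\dots,1)$ if $n$ is even. This group has order $2^{2g}n!$, and $s_1^2$ is not central in it. ∎

## 4. Small permutation and linear representations

Lin [Li] classified the actions of $B_n$ on at most $2n$ points for large $n$. We need information in a quadratic range. The proof uses total symmetry in the sense of [KM] to reduce to actions with disjoint supports, of the kind studied in [FNST].

**Proposition 4.1.** *Let $h=\lfloor n/2\rfloor\ge9$. If $B_n$ acts on a set $\Omega$ with $|\Omega|<\binom h2$, then $\tau$ acts trivially.*

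*Proof.* Put $b_i=\sigma_{2i-1}$ and $A=\langle b_1,\dots,b_h\rangle\cong\mathbb Z^h$. Fix $\omega\in\Omega$, with stabilizer $A_\omega$. Permutations of the $b_i$ are induced by conjugations, so they send $A_\omega$ to stabilizers of points of $\Omega$. Hence the subgroup of $S_h$ preserving $A_\omega$ has index less than $\binom h2$. For $h\ge9$, such a subgroup contains the alternating group on $h-1$ of the indices [DM, Theorem 5.2B], say on $1,\dots,h-1$.

The group $A/A_\omega$ has order less than $\binom h2\le2^{h-3}$. So $\bar b_j\in\langle\bar b_1,\dots,\bar b_{j-1}\rangle$ in this group for some $j\le h-3$. Applying the $3$-cycle $(j,j+1,j+2)$ gives $\bar b_j=\bar b_{j+1}$. By double transitivity, $\bar b_1=\dots=\bar b_{h-1}$.

Thus, for every $\omega$, all but at most one of the $b_i$ send $\omega$ to a common point $c(\omega)$. Any two points have a common non-exceptional index, so $c$ is injective. Given $j$, choose $i$ non-exceptional for $\omega$ and $\sigma_j\omega$, with $b_i$ commuting with $\sigma_j$. This shows that $c(\sigma_j\omega)=\sigma_jc(\omega)$.

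The permutations $u_j=c^{-1}\sigma_j$ therefore satisfy the braid relations, and $\tau$ acts as $[{}^{u_2^2}u_1,u_3]$. Let $\Omega_j$ be the support of $u_j$. By construction $\Omega_1\cap\Omega_3=\emptyset$.

Since $u_2u_3$ conjugates $u_2$ to $u_3$, every $\omega\in\Omega_1\cap\Omega_2$ satisfies $u_2\omega=u_2u_3\omega\in\Omega_3$. So $u_2$ maps $\Omega_1\cap\Omega_2$ into $\Omega_2\cap\Omega_3$. By symmetry it maps $\Omega_2\cap\Omega_3$ into $\Omega_1\cap\Omega_2$. Hence $u_2^2$ preserves $\Omega_1$, and ${}^{u_2^2}u_1$ commutes with $u_3$. ∎

The next proposition adapts to all characteristics the methods used over $\mathbb C$ by Formanek [Fo] and Sysoeva [Sy].

**Proposition 4.2.** *Let $\rho$ be a representation of $B_m$ of dimension $d$ over an algebraically closed field.*

1. *If $m\ge9$ and the image is non-cyclic, then $d\ge m-2$.*
2. *If $m\ge11$, $1<d<2m-8$, and $\rho|_{P_m}$ is irreducible, then $\rho(\sigma_1)-\lambda$ has rank one for some scalar $\lambda\ne0$.*

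*Proof.* For $m\ge5$, let $\mu(m)$ be the least dimension of a representation with non-cyclic image. Since $B_m'$ is perfect, any such representation has a composition factor of dimension greater than $1$.

*Claim.* Let $m\ge7$, and let $V$ be irreducible with $1<\dim V<2\mu(m-2)$. After rescaling $X_i=\rho(\sigma_i)$ by a common scalar, the operators $N_i=X_i-1$ are singular and satisfy
$$N_iN_j=0\qquad(|i-j|\ge2).\tag{3}$$

To prove this, let $H=\langle\sigma_3,\dots,\sigma_{m-1}\rangle\cong B_{m-2}$. Its image is non-cyclic, so $V$ has exactly one $H$-composition factor of dimension greater than $1$. Factor the characteristic polynomial of $X_1$. The kernels of the partial products filter $V$ by $H$-modules, with successive quotients that embed in eigenspaces of $X_1$. So the large factor occurs in some eigenspace. Rescale so that its eigenvalue is $1$.

Then $\operatorname{im}N_1\cong V/\ker N_1$ has only one-dimensional $H$-factors, so all generators of $H$ act on it in the same way. Thus $Z=N_jN_1$ is independent of $j\ge3$. Conjugating $N_3N_1=N_6N_1$ by the half-twist of $B_7$, which sends $\sigma_i$ to $\sigma_{7-i}$, gives
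$$Z=N_1N_3=N_1N_4=N_4N_6 .$$
Each $X_i$ commutes with one of these three expressions. So $Z$ is scalar by Schur's lemma. It is singular, hence zero. This proves the claim.

*Part 1.* In the setting of the claim, put $I_i=\operatorname{im}N_i$. If $N_{j+1}N_j=0$, then $N_jN_{j+1}=0$ by conjugation, and the image is cyclic. So for $1\le j\le m-2$, the operator $N_{j+1}$ kills $I_1+\dots+I_{j-1}$ but not $I_j$. Hence $\dim V\ge m-2$. This proves
$$\mu(m)\ge\min\{m-2,\ 2\mu(m-2)\}\qquad(m\ge7).$$
Starting from $\mu(5),\mu(6)\ge2$, we get $\mu(7),\mu(8)\ge4$, and then $\mu(m)\ge m-2$ for $m\ge9$.

*Part 2.* By part 1, the claim applies. Read indices mod $m$ and put $L_i=I_{i-1}\cap I_i$. By (3) and its conjugates under $\delta$, the operator $X_j$ fixes $L_i$ pointwise for $j\ne i-1,i$. The braid relations give
$$X_{i-1}X_iX_{i+1}L_i=L_{i+1},\qquad X_{i+1}X_iX_{i-1}L_{i+1}=L_i .$$
So $X_i$ interchanges $L_i$ and $L_{i+1}$. Therefore $P_m$ preserves each of the proper subspaces $L_i$, and they are all zero.

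For $|i-j|=1$, the braid relation reads
$$N_i+N_i^2+N_iN_jN_i=N_j+N_j^2+N_jN_iN_j .$$
Both sides have image in $I_i\cap I_j=0$. So $N_iN_j=-(1+N_i)$ on $I_i$.

Choose $0\ne v_1\in I_1$ with $N_1v_1=\kappa v_1$, and put $v_{i+1}=N_{i+1}v_i$. If $N_iv_i=\kappa v_i$, then $N_iv_{i+1}=-(1+\kappa)v_i$. Applying $N_{i+1}$ to this equation gives $N_{i+1}v_{i+1}=\kappa v_{i+1}$. With (3), this shows that $v_1,\dots,v_{m-1}$ span an invariant subspace, which must be $V$. The operator $N_1$ sends each $v_i$ to a multiple of $v_1$, so it has rank one. ∎

**Lemma 4.3.** *Let $K$ be a field and $h=\lfloor m/2\rfloor$. If $d^2<2^{h-1}$, then every homomorphism $B_m\to\mathrm{PGL}_d(K)$ lifts to $\mathrm{GL}_d(K)$.*

*Proof.* Choose lifts $X_i$ of the generators, rescaling them successively so that $X_iX_{i+1}X_i=X_{i+1}X_iX_{i+1}$. By conjugacy of ordered pairs, the scalar $[X_i,X_j]$ is the same for all $|i-j|\ge2$. It equals its own inverse.

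If it is not $1$, then $X_1,X_3,\dots,X_{2h-1}$ pairwise anticommute. The $2^{h-1}$ products of subsets of the first $h-1$ of them are simultaneous eigenvectors for conjugation by all $h$, with distinct systems of eigenvalues. So they are linearly independent, contradicting $d^2<2^{h-1}$. ∎

## 5. Proofs of Theorems C and D

Let $n\ge50$ and $g=\lfloor(n-1)/2\rfloor$. We go through the finite simple groups, as Kielak and Pierro [KP] did for $\mathrm{Mod}_g$. From the formula $|\mathrm{PSp}_{2g}(3)|=\frac12 3^{g^2}\prod_{k=1}^g(9^k-1)$ and $3<2^{8/5}$ we get
$$\tfrac14\,3^{\binom{n-1}2}<|\mathrm{PSp}_{2g}(3)|<\tfrac12\,3^{g(2g+1)}<2^{0.8\,n(n-1)}.\tag{4}$$

The standard map $B_n\to\mathrm{Mod}_g$ sends the generators to the twists about a chain of $n-1$ curves. Its image in $\mathrm{Sp}_{2g}(\mathbb Z)$ contains the level $2$ congruence subgroup [AC]. So $\mathrm{PSp}_{2g}(3)$ is a quotient of $B_n$. Being simple, it does not cover $S_n$.

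Now let $q\colon B_n\to G$ be non-cyclic, not covering $S_n$, with $|G|\le|\mathrm{PSp}_{2g}(3)|$. We must show that $q$ is the standard map. Further quotients of $G$ do not cover $S_n$ either, so we may assume that all proper quotients of $G$ are cyclic.

**Reduction to an almost simple group.** The perfect group $G'$ lies in every non-trivial normal subgroup of $G$. So $G'=T^r$ with $T$ non-abelian simple, and $C_G(G')=1$. By Lemma 2.3, $q(\tau)\ne1$ and $q(P_n)\supseteq G'$.

Define $\psi\colon B_{n-2}\to G'$ by $\psi(\sigma_i)=s_is_{n-1}^{-1}$. Then $\psi(\tau)=q(\tau)\ne1$, so $\tau$ survives in some factor $T$. By Theorem A,
$$|T|>2^{\binom{n-2}2-3}.$$
Hence $|T|^2>2^{n^2-5n}>|G|$ by (4). So $r=1$ and $T\le G\le\operatorname{Aut}T$. Also $|T|>2^{1125}$, which excludes the sporadic groups and the Tits group.

**Alternating groups.** Suppose $T=A_k$, so that $G\le S_k$. Put $h=\lfloor n/2\rfloor\ge25$ and $N=\binom h2\ge300$. Proposition 4.1 gives $k\ge N$. We have $N/e>110>3^{17/4}$ and $\frac{17}4N\ge h(2h+1)$. So
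$$2|T|\ge N!>(N/e)^N>3^{h(2h+1)}\ge3^{g(2g+1)},$$
contradicting (4).

**Exceptional groups.** Suppose $T$ is of exceptional Lie type in characteristic $p$. For an odd prime $\ell\ne p$, the $\ell$-rank of $T$ is at most the rank of the ambient algebraic group [GLS, Theorem 4.10.3], hence at most $8$.

Since $n\ge50$, the group $T$ contains ten pairwise commuting conjugates $H_1,\dots,H_{10}$ of the non-trivial perfect group $q(B_5')$. By Burnside's theorem, some odd prime $\ell\ne p$ divides $|H_i/Z(H_i)|$. Choose $\ell$-elements $x_i\in H_i\setminus Z(H_i)$. They generate an abelian $\ell$-group whose image in $\prod_i\operatorname{Aut}H_i$ is a direct product of ten non-trivial cyclic groups. So the $\ell$-rank of $T$ is at least $10$, a contradiction.

**Classical groups.** Let $T$ be classical over $\mathbb F_f$, with natural module of dimension $d$ (over $\mathbb F_{f^2}$ in the unitary case). We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic.

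Since $4n^2<2^{\lfloor n/2\rfloor-2}$, Lemma 4.3 applies to both $B_{n-2}$ and $B_n$ in dimensions below $2n$. Applying it and Proposition 4.2(1) to $\psi$ gives $d\ge n-4$.

The order formulas give $|T|>f^{d(d-1)}$ in the linear and unitary cases, and $|T|>\frac18f^{d(d-1)/2}$ in the symplectic and orthogonal cases. For $n\ge50$,
$$(n-4)(n-5)-3>0.8\,n(n-1).$$
By (4), $T$ is therefore symplectic or orthogonal over $\mathbb F_p$ with $p\in\{2,3\}$. Moreover $d(d-1)/2-3<0.8\,n(n-1)$, so $d<2n-8$.

As the field is prime and $d>8$, the group $\operatorname{Aut}T$ consists of projective similarities of the natural form [KL, Theorem 2.1.4]. By Lemma 4.3, $q$ lifts to a representation $\rho\colon B_n\to\mathrm{GL}_d(p)$ by similarities. Its restriction to $P_n$ is absolutely irreducible, because $q(P_n)\supseteq T$.

By Proposition 4.2, $d\ge n-2$, and $\rho(\sigma_1)-\lambda$ has rank one for some $\lambda\ne0$. This $\lambda$ is unique, so it lies in $\mathbb F_p$, and we rescale it to $1$. Then $\rho(\sigma_1)$ fixes a hyperplane pointwise, so it is an isometry.

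If $p=2$, then $\rho(\sigma_1)$ is a transvection of order $2$. If $p=3$ and $T$ is orthogonal, it is a reflection. In both cases $q(P_n)=1$, a contradiction. So $T=\mathrm{PSp}_d(3)$ with $d$ even and $d\ge n-2$, which means $d\ge2g$. The order bound forces $d=2g$ and $G=T$.

Finally, the $\rho(\sigma_i)$ are conjugate symplectic transvections. After rescaling the form, $\rho(\sigma_i)x=x+\langle x,v_i\rangle v_i$. Two such transvections commute exactly when their vectors are orthogonal. So $\langle v_i,v_j\rangle=0$ for $|i-j|\ge2$, and we can choose signs so that $\langle v_i,v_{i+1}\rangle=1$. The Gram matrix of $v_1,\dots,v_{2g}$ is non-singular, so these vectors form a basis. If $n$ is even, $v_{2g+1}$ is determined by its pairings with this basis. So $\ker q$ is uniquely determined, and Theorem C follows. ∎

**Proof of Theorem D.** For $n\ge50$ we have $(3/2)^{(n-2)/2}\ge n$, and so $(3/2)^{\binom{n-1}2}\ge n^{n-1}\ge2\,n!$. By (4),
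$$|\mathrm{PSp}_{2g}(3)|>2^{\binom{n-1}2-1}n!=2^{n(n-3)/2}\,n!.$$
By Theorem C, every non-cyclic quotient of order at most $2^{n(n-3)/2}n!$ covers $S_n$. Now apply Theorem A(2). ∎

## 6. Proof of Theorem E

Let $g\ge3$, and let $\phi\colon\mathrm{Mod}_g\to G$ be a non-trivial finite quotient. Then $G$ is perfect. Write $t_c=\phi(T_c)$ for the image of a Dehn twist. See [FM] for the standard facts and relations used below.

Take the Humphries generators. These are the twists about a chain $c_1,\dots,c_{2g}$ and about a curve $c_0$ which meets $c_4$ once and misses the others. A neighbourhood of $c_1\cup c_2\cup c_3$ is bounded by $c_0$ and a second curve $c_0'$. Put $t_i=t_{c_i}$ and $t_0'=t_{c_0'}$. The assignment $\sigma_i\mapsto t_i$ defines a homomorphism $q\colon B_{2g+1}\to G$. We apply the earlier lemmas to its image.

**Lemma 6.1.** *If $t_0^{-1}t_0'$ and $t_1^m$ are central in $G$, then $\phi$ factors through $\mathrm{Sp}_{2g}(\mathbb Z/m)$.*

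*Proof.* Write $t_0'=\zeta t_0$. Both $t_0$ and $t_0'$ satisfy the braid relation with $t_4$, so $\zeta^2=\zeta$ and $\zeta=1$. A genus one bounding pair map normally generates the Torelli group [Jo]. So $\phi$ factors through $\mathrm{Sp}_{2g}(\mathbb Z)$.

Take a lantern relation whose seven curves are non-separating. The seven twists commute in $\mathrm{Sp}_{2g}(\mathbb Z)$. Raising the relation to the power $m$ gives $(t_1^m)^4=(t_1^m)^3$, so $t_1^m=1$. The $m$-th power of a primitive transvection normally generates the level $m$ congruence subgroup [Me]. ∎

### 6.1. The case $q(\tau)=1$

We first work in $\bar G=G/Z(G)$, which has trivial centre because $G$ is perfect. By Lemma 2.2, the element $[t_1^2,t_2^2]$ commutes with $t_1,\dots,t_{2g}$. It also commutes with $t_0$, so it is trivial. Thus $B_{2g+1}\to\bar G$ factors through $W_{2g+1}$.

Let $y_i$ be the image of $2e_i=(e_i+e_j)+(e_i+e_k)-(e_j+e_k)$. For $i\le4$ it lies in $\langle t_1,t_2,t_3\rangle$. For $i\ge5$ it lies in $\langle t_5,\dots,t_{2g}\rangle$, since $g\ge3$. So the group generated by the $y_i$ is centralized by $t_0$ and normalized by $t_1,\dots,t_{2g}$. Its centralizer is then a normal subgroup containing $t_0$. Hence all $y_i$ are central, and so trivial.

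Put $x_i=t_i^2$. Computing in $D/2\mathbb Z^{2g+1}$ gives $x_1^2=1$ and ${}^{t_2}x_1=x_1x_2=x_2x_1$. By change of coordinates, the same relations hold for any two curves meeting once. It follows that $x_0x_1x_3$ commutes with $t_2$ and $t_4$, and it clearly commutes with the other generators. So $x_0=x_1x_3$.

The braid $(\sigma_1\sigma_2\sigma_3)^4$ maps to $3(e_1+e_2+e_3+e_4)\in D$. The chain relation now gives
$$t_0t_0'=(t_1t_2t_3)^4=x_1x_3=t_0^2\quad\text{in }\bar G.$$
Thus $t_0^{-1}t_0'$ and $t_1^4$ are central in $G$. By Lemma 6.1, $\phi$ factors through $\mathrm{Sp}_{2g}(\mathbb Z/4)$.

Let $V=H_1(\Sigma_g;\mathbb F_2)$. The kernel of $\mathrm{Sp}_{2g}(\mathbb Z/4)\to\mathrm{Sp}_{2g}(2)$ is the module $\mathcal S$ of symmetric tensors in $V\otimes V$, with $T_c^2$ corresponding to $[c]\otimes[c]$. The tensors $u\wedge v=u\otimes v+v\otimes u$ span a submodule $\Lambda\cong\bigwedge^2V$, and $\mathcal S/\Lambda\cong V$. Let $\Lambda_0\le\Lambda$ be the kernel of $u\wedge v\mapsto\langle u,v\rangle$, and put
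$$\mathfrak H=\mathrm{Sp}_{2g}(\mathbb Z/4)/\Lambda_0 .$$
This group, which also appears in [BCRR], has order $2^{2g+1}|\mathrm{Sp}_{2g}(2)|$.

The braid $A_{12}A_{13}A_{23}^{-1}$ maps to $2e_1$ in $D$ and to $[c_1]\wedge[c_2]$ in $\mathcal S$. Since $y_1=1$, its image in $G$ is central. The elements $u\wedge v$ with $\langle u,v\rangle=1$ are all conjugate, so they have the same image in $G$. They span $\Lambda$, and $\Lambda_0$ consists of the sums of an even number of them. So $G=\mathfrak H/K$ for some $K$.

As $G$ is non-trivial and perfect and $\mathrm{Sp}_{2g}(2)$ is simple, $K\le\mathcal S/\Lambda_0$. If $K\not\le\Lambda/\Lambda_0$, then $K$ maps onto the simple module $V$. The image of $\mathcal S$ in $G$ then has order at most $2$, so it is central, and Lemma 6.1 gives $G=\mathrm{Sp}_{2g}(2)$. Otherwise $K$ is $\Lambda/\Lambda_0$ or trivial.

These are the first three quotients in Theorem E. All three are smaller than $\mathrm{PSp}_{2g}(3)$, because for $g\ge3$
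$$|\mathfrak H|<2^{(g+1)(2g+1)}<\tfrac143^{g(2g+1)}<|\mathrm{PSp}_{2g}(3)|.$$

### 6.2. The case $q(\tau)\ne1$

**Lemma 6.2.** *Let $\alpha,\beta$ be transverse simple closed curves.*

1. *If they meet once, then $t_\alpha^2$ does not commute with $t_\beta$. In particular, neither does $t_\alpha$.*
2. *If they meet exactly twice, with the same sign, and are not homologous mod $2$, then $t_\alpha$ does not commute with $t_\beta$.*

*Proof.* (1) Otherwise $t_2^2$ commutes with $t_1$, and $q(\tau)=1$.

(2) The intersection pattern determines an oriented regular neighbourhood of the ordered pair $(\alpha,\beta)$. It is the same as for the curves of slopes $1$ and $-1$ on a torus. So it is a two-holed torus, and each boundary curve is homologous to $\alpha+\beta$ mod $2$. This class is non-zero, so the complement is connected. Hence all such pairs are equivalent under $\mathrm{Mod}_g$. One of them is $(T_{c_2}^2(c_1),c_3)$, whose twists have commutator $q(\tau)$. ∎

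We now construct $(9^g-1)/2$ curves. They are a mod $3$ counterpart of the $4^g-1$ curves used by Kolay.

**Arcs in a handle.** Form a one-holed torus $R$ from a disc by removing two holes centred on its west–east diameter and gluing their boundaries. Call the glued curve $a_\infty$.

Let $\eta^+$ be the west–east arc passing north of the first hole and south of the second. Let $\eta^-$ pass south of the first and north of the second. Let $\theta$ run from the south point of $\partial R$ into the first hole, and out of the second hole to the north point. Then $\theta$ misses $\eta^+$, crosses $a_\infty$ once, and crosses $\eta^-$ twice, both times from its south side to its north side.

Let $a_r\subset R$ be the curves of slopes $r\in\{\infty,0,1,-1\}$. For each $r$, apply a homeomorphism that fixes $\partial R$ and takes $a_\infty$ to $a_r$. This gives arcs $\eta_r^\pm$ and $\theta_r$. Up to isotopy:

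* $a_r$ misses $\eta_r^\pm$;
* $a_r$ meets $\eta_{r'}^\pm$ twice, with the same sign, if $\{r,r'\}=\{1,-1\}$;
* $a_r$ meets $\eta_{r'}^\pm$ once for all other $r'\ne r$.

Add the *trivial* west–east arc, which runs just inside the northern half of $\partial R$. We now have nine west–east arcs.

**The curves.** Build $\Sigma_g$ from a sphere by replacing $g$ discs centred on the equator with copies $R_1,\dots,R_g$ of $R$. For a sequence $v=(v_1,\dots,v_g)$ of the nine arcs, let $\alpha_v$ be the curve that follows the equator and crosses $R_i$ along $v_i$.

The *support* of $v$ is the set of indices with non-trivial entries. Call $v$ *admissible* if its support is non-empty and its last non-trivial entry has sign $+$. Then $\alpha_v$ is non-separating. If the support is $\{i\}$ and $v_i$ has slope $r$, then $\alpha_v$ is isotopic to $a_r\subset R_i$.

**Lemma 6.3.** *The elements $t_{\alpha_v}$, for admissible $v$, are pairwise distinct.*

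*Proof.* Let $v\ne w$. It suffices to find a curve that misses one of $\alpha_v,\alpha_w$ and meets the other as in Lemma 6.2.

If the supports differ at $i$, a suitable $a_r\subset R_i$ misses one curve and meets the other once. So assume the supports agree.

Suppose $v_i$ and $w_i$ have slopes $r\ne r'$. Then $a_r\subset R_i$ misses $\alpha_v$. It meets $\alpha_w$ once, unless $\{r,r'\}=\{1,-1\}$, when it meets it twice with the same sign. In the latter case, if the support contains some $j\ne i$, then a curve in $R_j$ meets $\alpha_w$ once and misses $a_r$. So $a_r$ and $\alpha_w$ are not homologous mod $2$, and we are done. If the support is $\{i\}$, then $\alpha_v$ and $\alpha_w$ are the two curves $T_{a_\infty}^{\pm1}(a_0)$ in $R_i$, and Lemma 6.2(1) distinguishes their twists.

Finally, suppose all slopes agree. At the last index $j$ of the support, $v_j=w_j=\eta_{r'}^+$. At some other index $i$ we may assume $v_i=\eta_r^+$ and $w_i=\eta_r^-$. Join $\theta_r\subset R_i$ to $\theta_{r'}\subset R_j$ by one arc in each hemisphere. The resulting curve $\beta$ misses $\alpha_v$ and meets $\alpha_w$ twice with the same sign. The curve $a_r\subset R_i$ meets $\beta$ once and misses $\alpha_w$, so $\beta$ and $\alpha_w$ are not homologous mod $2$. ∎

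**Counting.** Let $Y_k$ be a regular neighbourhood of the union of the northern hemisphere and $R_1,\dots,R_k$. It has genus $k$ and one boundary component. We may assume that it contains every $\alpha_v$ with support in $\{1,\dots,k\}$, and misses the curves $a_r\subset R_j$ for $j>k$. Let $H_k\le G$ be the image of the mapping classes supported in $Y_k$. Then $H_0=1$ and $H_g=G$.

Let $a=a_\infty$ and $b=a_0$ in $R_k$. Lemma 6.3 and change of coordinates in $Y_k$ give the first two of the following facts.

* The $H_k$-conjugacy class of $t_a$ has at least $(9^k-1)/2$ elements.
* The orbit of $t_b$ under $C_{H_k}(t_a)$ has at least $3\cdot9^{k-1}$ elements. Indeed, $\alpha_v\subset Y_k$ meets $a$ once whenever $v_k\in\{\eta_0^+,\eta_1^+,\eta_{-1}^+\}$.
* The common centralizer of $t_a$ and $t_b$ in $H_k$ contains $H_{k-1}$ and $\iota=(t_at_b)^3$.

If $k<g$, then $\iota\notin H_{k-1}$. To see this, extend $a,b$ to a chain $a,b,c,d$ outside $Y_{k-1}$. Then $t_c$ centralizes $H_{k-1}$. On the other hand, Lemma 3.1 gives ${}^{t_2t_3}t_4\ne{}^{t_2^{-1}t_3^{-1}}t_4$. So $(t_2t_3)^3=t_2^2\cdot t_3t_2^2t_3$ does not commute with $t_4$. By change of coordinates, $\iota$ does not commute with $t_c$.

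Thus $[H_k:H_{k-1}]\ge(9^k-1)3^{2k-1}$ for $k<g$, and half of this bound holds for $k=g$. Hence
$$|G|\ge\frac12\prod_{k=1}^g(9^k-1)3^{2k-1}=|\mathrm{PSp}_{2g}(3)|.$$

**Equality.** If equality holds, the elements $t_{\alpha_v}$ form a whole conjugacy class of $G$. Let $\mathcal D$ be the set of its members that commute with the images of all twists in $R_2,\dots,R_g$. By Lemma 6.2(1), $\mathcal D$ consists of the four elements $t_{a_r}$ with $a_r\subset R_1$.

Now let $a=a_\infty\subset R_1$. Conjugation by $t_a$ preserves $\mathcal D$. Since $\{T_a^{\pm1}(a_0)\}=\{a_1,a_{-1}\}$, it permutes the three elements other than $t_a$ cyclically. So $t_a^3$ commutes with $t_{a_0}$. By change of coordinates, $t_1^3$ commutes with $t_2$, and is therefore central.

Choose $a'$, disjoint from $R_2,\dots,R_g$, so that $a$ and $a'$ cobound a genus one subsurface containing $R_2$. Then $t_{a'}$ lies in $\mathcal D$ and commutes with $t_a$. So $t_{a'}=t_a$, and hence $t_0'=t_0$.

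By Lemma 6.1, $\phi$ factors through $\mathrm{Sp}_{2g}(3)$. Comparing orders, $\phi$ is the standard map onto $\mathrm{PSp}_{2g}(3)$. This completes the proof of Theorem E. ∎
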